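\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\Unif}{\mathrm{Unif}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Three-Player Colonel Blotto in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boix-Adser\`a, Edelman and Jayanti proved that the three-player \emph{Colonel Blotto game} with equal budgets has an equilibrium that can be sampled in linear time, provided that no battlefield carries more than a third of the total value. The hard step in their proof is an iterative construction of a matrix with orthonormal columns and prescribed row norms. We prove the same theorem without that step. Two cuts in the list of battlefields determine every bid by an explicit formula, and the budget constraint becomes the identity $x^2+y^2+z^2=1$. Independently, we give a short duality proof of existence for $k$ players when no battlefield carries more than a $1/k$ share, a fact that also follows from a theorem of Wang and Wang.
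\end{abstract}

\section{Introduction}

In the \emph{Colonel Blotto game}, which goes back to Borel \cite{borel}, players simultaneously divide their budgets among $n$ battlefields, and each battlefield goes to its highest bidder. Expected payoffs depend only on how each individual bid is distributed, and Myerson \cite{myerson} showed how to choose these distributions when a budget need only be respected on average. To solve Blotto itself, one must \emph{couple} them so that the budget is respected on every draw.

Boix-Adser\`a, Edelman and Jayanti \cite{bej} introduced the multiplayer game. Their central result is such a coupling for three players, together with a linear-time sampler. The purpose of this paper is to give a simpler proof of that result.

\subsection{Our Contributions}

\begin{enumerate}
\item We prove the three-player theorem of \cite{bej} with the same hypothesis, the same marginals and the same $O(n)$ running time (Theorem~\ref{thm:three}). Their sampler is replaced by three formulas (Algorithm~\ref{alg:three}). The whole proof is in Section~\ref{sec:three}, and its only outside ingredient is Archimedes' theorem on the area of a zone of a sphere.

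\item We give a short proof that the corresponding equilibrium exists for every number of players (Theorem~\ref{thm:k}). This statement is a direct consequence of \cite{ww}, so the contribution is only the proof. It does not provide a sampler, and the three-player proof does not use it.
\end{enumerate}

\subsection{Proof overview}

Rescale the battlefield values to weights $s_j\le 1$ with sum $3$. As in \cite{bej}, each bid will be the square of a linear form in a uniformly random point $(x,y,z)$ of the unit sphere. The bid on battlefield $j$ has the right distribution if its form has squared norm $s_j$. What must be arranged is that the squares add up to $1$.

Read the battlefields in any order, and cut the list as soon as the weight reaches $1$. Do this once more. The three resulting pieces have weights $1+p_1$, $1+p_2$ and $1-p_1-p_2$, and we divide the budget among them accordingly:
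\[
1=(x^2+p_1z^2)+(y^2+p_2z^2)+(1-p_1-p_2)z^2 .
\]
The last term is shared out in proportion to weight. Each of the first two is written as a sum of two squares by a plane rotation. One square goes to the battlefield that triggered the cut, and the other is shared among the earlier battlefields of that piece.

Both overshoots are charged to the same coordinate $z$, so neither rotation acts on the output of the other. This is why the proof needs no ordering of the values, no induction and no invariants.

\subsection{Prior work}

\begin{table}[h]\centering\small
\begin{tabular}{lccl}\hline
 & Players & Sampler & Source of the coupling\\ \hline
Boix-Adser\`a et al.\ \cite{bej} & $3$ & $O(n)$ & up to $n$ successive rotations\\
Consequence of Wang \& Wang \cite{ww} & any & none & induction on step densities\\
\textbf{Theorem~\ref{thm:three}} & $3$ & $O(n)$ & explicit formulas\\
\textbf{Theorem~\ref{thm:k}} & any & none & duality\\ \hline
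\end{tabular}
\caption{Couplings for $k$ players when no battlefield has more than a $1/k$ share of the value.}
\end{table}

The closest work is \cite{bej}, from which we take both the equilibrium marginals (derived there by extending \cite{myerson}) and the idea of squaring linear forms on the sphere. The forms in \cite{bej} are built by a loop, \texttt{ConstructM}, whose analysis maintains four invariants and calls a separately verified subroutine, \texttt{RotatePair}. That is the part we remove. Spheres and polygons already appear in the two-player solutions \cite{grosswagner,laslier}. Jayanti \cite{jayanti} carries a different result of \cite{bej}, on battlefields that split into $k$ sets of equal value, over to measure spaces.

The existence of suitable linear forms is a case of the Schur--Horn theorem \cite{horn}, and plane rotations are the standard tool in its constructive proofs \cite{chanli,bownikjasper}. Our formulas are nearest to the $2\times2$ blocks of the Spectral Tetris construction of frames \cite{tetris}. That construction passes each overshoot on to the next coordinate, and it does not succeed for every list of norms \cite{chkwz}. In dimension three, sending both overshoots to one coordinate always succeeds. We use none of these results.

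Distributions that can be coupled to have a constant sum are called \emph{jointly mixable}. Wang and Wang \cite[Theorem~3.2]{ww} characterized joint mixability for monotone densities by a long argument, outlined in \cite[Section~2.2]{wangsurvey}. Pebody \cite{pebody} proved a discrete version for three variables, and C\^ot\'e and Wang \cite{cotewang} discuss applications, including to game theory. For two-player Blotto, joint mixability underlies the algorithms of Perchet, Rigollet and Le Gouic \cite{prg} and of Bichler and Ghosh \cite{bichlerghosh}. These algorithms also merge battlefields into a few groups and split each group's bid proportionally, as we do.

\subsection{Organization of paper}

Section~\ref{sec:three} defines the game and proves the three-player theorem. Section~\ref{sec:k} treats existence for any number of players, and Section~\ref{sec:remarks} lists what remains open.

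\section{Colonel Blotto equilibria for three players}\label{sec:three}

\begin{definition}
The symmetric \emph{Colonel Blotto game} has $k\ge2$ players and $n$ battlefields with values $v_1,\ldots,v_n\ge 0$ and total value $V>0$. Each player chooses a vector of $n$ nonnegative bids with sum at most $1$. The value $v_j$ is divided equally among the highest bidders on battlefield $j$, and a player's payoff is the total value received. The \emph{weight} of battlefield $j$ is $s_j=kv_j/V$, and the weight of a set of battlefields is the sum of their weights.
\end{definition}

Our players bid $0$ on battlefields of value $0$, and no deviation can gain anything there. We therefore delete these battlefields and assume $s_j>0$. As in \cite{bej}, operations on real numbers (including square roots) and drawing a uniform point of the sphere take constant time.

\begin{theorem}[{\cite[Theorem~2.4]{bej}}, with a new sampler]\label{thm:three}
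Let $k=3$, and suppose that $v_j\le V/3$ for all $j\in[n]$. Then independent runs of Algorithm~\ref{alg:three} by the three players form a Nash equilibrium, and each run takes $O(n)$ time.
\end{theorem}

\subsection{Sufficient conditions for equilibrium}

We begin with the standard reduction to a coupling problem \cite{myerson,bej}. Recall that $\Beta(\alpha,1)$ has distribution function $t^\alpha$ on $[0,1]$.

\begin{lemma}\label{lem:suff}
Suppose that a random vector $(A_1,\ldots,A_n)$ satisfies
\[
\text{(a)}\quad \sum_{j=1}^n A_j=1,\qquad\qquad
\text{(b)}\quad A_j\sim s_j\cdot\Beta\bigl(\tfrac1{k-1},1\bigr)\ \text{ for all } j\in[n].
\]
Then $k$ players who bid independent copies of it are in Nash equilibrium.
\end{lemma}

\begin{proof}
The strategy is feasible by (a), and by symmetry it earns each player $V/k$. By (b), the highest of $k-1$ independent bids on battlefield $j$ is uniform on $[0,s_j]$. A player who deviates to $(b_1,\ldots,b_n)$ therefore ties with probability zero and earns
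\[
\sum_j v_j\min(1,b_j/s_j)\le \frac Vk\sum_j b_j\le\frac Vk .\qedhere
\]
\end{proof}

\subsection{The coupling (Theorem~\ref{thm:three})}

\begin{proposition}[Archimedes]\label{prop:arch}
Let $\omega$ be uniform on the unit sphere of $\R^3$, and let $u\in\R^3$. Then $u\cdot\omega$ is uniform on $[-\|u\|,\|u\|]$. Consequently $(u\cdot\omega)^2\sim\|u\|^2\cdot\Beta(1/2,1)$.
\end{proposition}

\begin{proof}
By scaling and rotating, we may take $u=(0,0,1)$. At height $h$ the sphere has radius $\rho(h)=\sqrt{1-h^2}$, so its area per unit height is $2\pi\rho\sqrt{1+(\rho')^2}=2\pi$. Hence the height is uniform on $[-1,1]$, and its square is at most $t\in[0,1]$ with probability $\sqrt t$.
\end{proof}

\begin{algorithm}[H]
\DontPrintSemicolon
\KwIn{weights $s_1,\ldots,s_n\in(0,1]$ with sum $3$, in any order.}
\KwOut{one player's bids $(A_1,\ldots,A_n)$.}
\BlankLine
Draw $\omega=(x,y,z)$ uniformly from the unit sphere.\;
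\For{$w=x$ and then $w=y$}{
Form a \emph{block} by taking unused battlefields until their weight is at least $1$. Write this weight as $1+p$. Let $m$ be the last battlefield taken, $H$ the set of the others, and $a$ the weight of $H$. Put $c=(a-p)/(1-p)$.\;
$A_j\gets \dfrac{s_j}{a}\Bigl(\sqrt{c}\;w+\sqrt{(1-c)p}\;z\Bigr)^2$ for each $j\in H$.\;
$A_m\gets \Bigl(\sqrt{1-c}\;w-\sqrt{cp}\;z\Bigr)^2$.\;
}
$A_j\gets s_jz^2$ for each battlefield $j$ that is still unused.\;
\caption{Equilibrium bids for three players}\label{alg:three}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
\textit{Correctness}: In a block, $a<1$ by the stopping rule, and $a+s_m=1+p$ with $s_m\le1$. Hence $0\le p\le a<1$. In particular the first block weighs less than $2$, so enough weight remains for the second. Also $0\le c<1$, and
\begin{equation}\label{eq:norms}
c+(1-c)p=a,\qquad\qquad (1-c)+cp=s_m .
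\end{equation}
The first equation is the definition of $c$, and the second follows by subtracting it from $1+p$. We now check the two conditions of Lemma~\ref{lem:suff}.
\begin{enumerate}
\item[(a)] Budget constraint: the bids in a block add up to
\[
\Bigl(\sqrt{c}\;w+\sqrt{(1-c)p}\;z\Bigr)^2+\Bigl(\sqrt{1-c}\;w-\sqrt{cp}\;z\Bigr)^2=w^2+pz^2,
\]
since the cross terms cancel. (If $H$ is empty, then $a=p=c=0$ and the first square vanishes.) If the two blocks weigh $1+p_1$ and $1+p_2$, the unused battlefields weigh $1-p_1-p_2$. So the total bid is
\[
(x^2+p_1z^2)+(y^2+p_2z^2)+(1-p_1-p_2)z^2=1 .
\]
\item[(b)] Marginal constraint: every bid has the form $A_j=(u_j\cdot\omega)^2$ for a nonrandom vector $u_j$ with $\|u_j\|^2=s_j$. This is \eqref{eq:norms} for battlefields in a block, and it is immediate for the rest. Proposition~\ref{prop:arch} gives $A_j\sim s_j\cdot\Beta(1/2,1)$.
\end{enumerate}
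\textit{Running time}: The algorithm draws one point of the sphere and does constant work per battlefield. Computing the weights from the values also takes $O(n)$ time.
\end{proof}

\begin{remark}[Five equal battlefields]
Here $s_j=3/5$, and both blocks have $p=1/5$ and $c=1/2$. The equilibrium bids are
\[
\tfrac12\bigl(x+\tfrac z{\sqrt5}\bigr)^2,\quad
\tfrac12\bigl(x-\tfrac z{\sqrt5}\bigr)^2,\quad
\tfrac12\bigl(y+\tfrac z{\sqrt5}\bigr)^2,\quad
\tfrac12\bigl(y-\tfrac z{\sqrt5}\bigr)^2,\quad
\tfrac35z^2 .
\]
For every $n$, the bids are fixed multiples of at most five random squares.
\end{remark}

\section{Equilibria for any number of players}\label{sec:k}

If only existence is wanted, the restriction to three players can be dropped.

\begin{theorem}\label{thm:k}
Let $k\ge2$, and suppose that $v_j\le V/k$ for all $j\in[n]$. Then some random vector satisfies the conditions of Lemma~\ref{lem:suff}, and so gives a symmetric Nash equilibrium.
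\end{theorem}

Let $\Delta=\{x\in[0,1]^n:\sum_jx_j=1\}$. We derive the theorem from the following form of Wang and Wang's result \cite{ww}, which we prove from scratch. It uses Khinchine's representation of a decreasing density as a mixture of uniform ones.

\begin{proposition}\label{prop:mix}
Let $T_1,\ldots,T_n$ be random variables in $[0,1]$ with $\sum_j\E T_j=2$, and let $U\sim\Unif[0,1]$ be independent of them. Then there is a random point of $\Delta$ whose $j$th coordinate is distributed as $UT_j$ for every $j$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Put $\alpha=1/(k-1)$. Let $T$ equal $1$ with probability $\alpha$, and otherwise be drawn from $\Beta(\alpha,1)$. For every integer $r\ge0$,
\[
\E(UT)^r=\frac1{r+1}\Bigl(\alpha+(1-\alpha)\frac{\alpha}{\alpha+r}\Bigr)=\frac{\alpha}{\alpha+r}.
\]
These are the moments of $\Beta(\alpha,1)$, so $UT$ has that distribution. Taking $r=1$ gives $\E T=2/k$. Now apply Proposition~\ref{prop:mix} with $T_j=s_jT$.
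\end{proof}

\subsection{Coupling uniform distributions}

The uniform distribution on a one-point interval is understood to be a point mass.

\begin{lemma}\label{lem:tops}
Let $t\in[0,1]^n$ satisfy $1\le\sum_jt_j\le2$. Then there are numbers $l_j\in[0,t_j]$ and a random point $Y\in\Delta$ such that $Y_j\sim\Unif[l_j,t_j]$ for every $j$.
\end{lemma}

\begin{proof}
Write $\sum_jt_j=1+e$. We claim that $\sum_j\min(t_j,e)\ge2e$. This is clear if two of the $t_j$ exceed $e$. Otherwise at most one term is truncated, and by at most $1-e$, so the sum is at least $(1+e)-(1-e)$. We can therefore choose $0\le d_j\le\min(t_j,e)$ with $\sum_jd_j=2e$.

Let $m$ be the first index with $\sum_{j\le m}d_j\ge e$. The numbers $\sum_{j<m}d_j$, $d_m$ and $\sum_{j>m}d_j$ are each at most $e$ and add up to $2e$, so they are the sides of a possibly degenerate triangle. Subdividing the sides gives vectors $u_j\in\R^3$ with $\|u_j\|=d_j$ and $\sum_ju_j=0$. For $\omega$ uniform on the unit sphere, put
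\[
Y_j=t_j-\tfrac12d_j+\tfrac12\,u_j\cdot\omega .
\]
Then $\sum_jY_j=1$, and $Y_j\sim\Unif[t_j-d_j,t_j]$ by Proposition~\ref{prop:arch}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mix}}

\begin{proof}
We use the usual duality for marginal problems \cite{strassen}. The tuples of marginals of probability measures on $\Delta$ form a convex, weak-$*$ compact set. If the desired tuple lay outside it, the Hahn--Banach theorem would give continuous $f_1,\ldots,f_n:[0,1]\to\R$ such that
\begin{equation}\label{eq:sep}
\sum_j\E f_j(UT_j)<\sum_j\E f_j(Y_j)\qquad\text{for every random point }Y\in\Delta .
\end{equation}
For $\lambda\in\R$, put $h_j(x)=f_j(x)-\lambda x$ and $g_j(t)=\E h_j(Ut)$. Since $\sum_j\E[UT_j]=1=\sum_jY_j$, inequality \eqref{eq:sep} also holds with $h_j$ in place of $f_j$. Call $t\in[0,1]^n$ \emph{$\lambda$-optimal} if each $t_j$ minimizes $g_j$ on $[0,1]$.

\textit{Step 1: for some $\lambda$, there is a $\lambda$-optimal $t$ with $1\le\sum_jt_j\le2$.}
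Consider the set of $\lambda$ that admit an optimal vector with sum at most $2$, and the set of $\lambda$ that admit one with sum at least $1$. These sets cover $\R$, and they are closed by continuity and compactness. Both are nonempty: the $f_j$ are bounded, so the minimizers tend to $0$ as $\lambda\to-\infty$ and to $1$ as $\lambda\to+\infty$, and $n\ge2$.

As $\R$ is connected, some $\lambda$ lies in both sets. Pass from its optimal vector with sum at most $2$ to its optimal vector with sum at least $1$, changing one coordinate at a time. Every vector on the way is $\lambda$-optimal, and each change moves the sum by at most $1$. So the first vector with sum at least $1$ has sum at most $2$.

\textit{Step 2: a contradiction.}
Fix this $\lambda$ and $t$, and take $Y$ from Lemma~\ref{lem:tops}. For $0\le l<t_j$, minimality of $g_j(t_j)$ gives
\[
\int_l^{t_j}h_j(x)\,dx=t_j\,g_j(t_j)-l\,g_j(l)\le(t_j-l)\,g_j(t_j).
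\]
Hence $\E h_j(Y_j)\le g_j(t_j)$. (If $l_j=t_j>0$, divide by $t_j-l$ and let $l\uparrow t_j$. If $t_j=0$, both sides equal $h_j(0)$.) Therefore
\[
\sum_j\E h_j(Y_j)\le\sum_jg_j(t_j)\le\sum_j\E g_j(T_j)=\sum_j\E h_j(UT_j),
\]
which contradicts \eqref{eq:sep}.
\end{proof}

\section{Remarks \& Open Problems}\label{sec:remarks}

The hypothesis $v_j\le V/k$ is exactly what the marginals of Lemma~\ref{lem:suff} require, since $s_j>1$ would call for bids that exceed the budget. Games with a more valuable battlefield need different marginals, and we do not address them.

For $k\ge4$, Theorem~\ref{thm:k} covers every game with $n\ge k$ equally valued battlefields, a case raised in \cite{bej}. Its proof is not an algorithm, however, and Algorithm~\ref{alg:three} relies on the exponent $1/2$ supplied by Archimedes' theorem. We do not know a comparably simple exact sampler for four or more players and general values.

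\end{document}
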